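# A short self-contained proof of the first order expansion of convex regularized estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellec and Kuchibhotla showed that a convex regularized estimator is close to the minimizer of a penalized quadratic surrogate, with an error governed by a Gaussian width. Their proof uses two generic chaining theorems of Mendelson and Talagrand's majorizing measure theorem. We give a proof from first principles that uses none of these. Its main step is a half-page proof of the subgaussian comparison theorem, in which a finite exponential moment $M$ is shown to satisfy $M\le\sqrt M$. The proof also removes the factor $1+r_n^3\sqrt n$ from the original bounds.

## 1. The theorem

### Setting

Write $|\cdot|$ for the Euclidean norm and $\|u\|_A=|A^{1/2}u|$. The letter $g$ denotes a standard Gaussian vector of the appropriate dimension, independent of everything else. The Gaussian width of a bounded set $S$ is $w(S)=\mathbb E\sup_{u\in S}\langle g,u\rangle$.

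Let $(X_i,Y_i)_{i\le n}$ be i.i.d. with $X_i\in\mathbb R^p$. Fix $\beta^*\in\mathbb R^p$, a proper convex penalty $h:\mathbb R^p\to\mathbb R\cup\{+\infty\}$, and a loss $\ell(y,u)$ that is twice differentiable in $u$. Primes denote derivatives in $u$. Put

$$f(\beta)=\frac1n\sum_{i=1}^n\ell(Y_i,X_i^\top\beta),\qquad K=\mathbb E\big[\ell''(Y_1,X_1^\top\beta^*)X_1X_1^\top\big],$$

$$q(\beta)=\langle\nabla f(\beta^*),\beta-\beta^*\rangle+\tfrac12\|\beta-\beta^*\|_K^2 .$$

The estimator $\hat\beta$ is a minimizer of $f+h$, and its *first order expansion* $\eta$ is the minimizer of $q+h$. The assumptions are those of [1]. In them, $\Sigma$ is the positive definite covariance matrix of $X_1$.

- **(A1)** For every $y$, the function $\ell''(y,\cdot)$ is $B$-Lipschitz and $|\ell''(y,\cdot)|\le B_2$. Moreover $\Sigma\preceq B_3K$.
- **(A2)** $X_1$ is centered, and $\mathbb Ee^{\langle X_1,u\rangle}\le e^{L^2\|u\|_\Sigma^2/2}$ for all $u\in\mathbb R^p$.

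For a fixed set $T\subseteq\mathbb R^p$ containing a nonzero vector, define

$$\gamma=\mathbb E\sup_{u\in T\setminus\{0\}}\frac{|\langle g,\Sigma^{1/2}u\rangle|}{\|u\|_\Sigma},\qquad r_n=\frac{\gamma}{\sqrt n},\qquad \mathcal E=\|\hat\beta-\beta^*\|_K+\|\eta-\beta^*\|_K .$$

### What was known

The main theorem of Bellec and Kuchibhotla [1, Theorem 2.1] reads as follows, with all unspecified constants absolute. Assume (A1), (A2) and $r_n\le1$. Then two statements hold with probability at least $1-2e^{-c_1nr_n^2}-2e^{-c_2\log n}$. First, if $\hat\beta-\beta^*$ and $\eta-\beta^*$ lie in $T$, then

$$\|\hat\beta-\eta\|_K\lesssim LB_2B_3r_n^{1/2}\mathcal E+B^{1/2}(B_3L)^{3/2}(1+r_n^3\sqrt n)\,\mathcal E^{3/2}.\tag{BK1}$$

Second, if $\hat\beta-\eta$ also lies in $T$, then

$$\|\hat\beta-\eta\|_K\lesssim B_2B_3L^2r_n\mathcal E+BB_3^{3/2}L^3(1+r_n^3\sqrt n)\,\mathcal E^2.\tag{BK2}$$

There is a small misprint in (BK1). One must either take $B_3\ge1$, which (A1) always permits, or replace $B_3^{3/2}$ by $B_3^{3/4}$, which is what the proof in [1] gives. We prove both readings. Section 5 shows that such a correction is necessary.

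I know of no proof of this theorem other than the original. It reduces the problem to a product empirical process and a cubic empirical process. These are bounded by two generic chaining results of Mendelson, [2, Theorem 1.13] and [3, (3.9)]. Expressing those bounds through $\gamma$ requires Talagrand's majorizing measure theorem [4].

This last ingredient has recently been simplified. Liu [5] and van Handel [6] reduce it, or its corollary the subgaussian comparison theorem, to the Dudley–Fernique theorem by tensorization. Zadik [7] and Pathak and Zhivotovskiy [9] combine an area identity for the Gaussian width [7, 8] with a rate–distortion integral and minimax duality. The short argument of Song and Talagrand [10] strengthens the comparison theorem but takes [4] as an input. Inserting any of these into [1] still leaves the product and cubic processes to be bounded.

### What is new

**Theorem.** *Assume (A1) and (A2), and let $r_n\le r\le1$. With $C$ an absolute constant, put*

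$$\varepsilon=C\big(B_2B_3L^2\,r+BB_3^{3/2}L^3\,\|\hat\beta-\beta^*\|_K\big).$$

*With probability at least $1-4e^{-nr^2}$, both of the following hold.*

1. *If $\hat\beta-\beta^*\in T$ and $\eta-\beta^*\in T$, then $\|\hat\beta-\eta\|_K\le\sqrt\varepsilon\,\mathcal E$.*
2. *If $\hat\beta-\beta^*\in T$ and $\hat\beta-\eta\in T$, then $\|\hat\beta-\eta\|_K\le\varepsilon\,\|\hat\beta-\beta^*\|_K$.*

Taking $r=r_n$ gives the theorem of [1] without the factor $1+r_n^3\sqrt n$ and without the term $2e^{-c_2\log n}$ (Section 5). To see the gain, suppose that $\mathcal E\asymp r_n$ and that $B>0$, $B_2$, $B_3$ and $L$ are fixed. Then our bounds are $o(\mathcal E)$ as soon as $\gamma^2=o(n)$, whereas even (BK2) needs $\gamma^2=o(n^{3/4})$. As in [1], the loss need not be convex.

The main contribution is the proof. It uses Taylor's formula, a translation of the Gaussian density, and the inequalities of Jensen, Hölder and Markov. References below give credit only, and no result from them is assumed. There are three simplifications.

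- The comparison theorem follows from one self-bounding inequality. There are no nets, partitions, entropy integrals, majorizing measures or minimax arguments (Section 2).
- The product process needs no chaining of its own. A calculus inequality shows that its increments are subgaussian on one good event (Section 3).
- The cubic process disappears. At every radius, the Taylor remainder is dominated by a multiple of one fixed Lipschitz function, so the product bound covers it (Section 4).

## 2. The comparison lemma

For an event $\Omega$, write $\mathbb E_\Omega[\,\cdot\,]=\mathbb E[\mathbf 1_\Omega\,\cdot\,]$. Write $\mathbb E_g$ for expectation in $g$ alone.

**Lemma 1.** *Let $S\subset\mathbb R^m$ contain $0$ and lie in the centered ball of radius $D>0$. Let $(Z_u)_{u\in S}$ be a process with continuous paths and $Z_0=0$. Suppose that, for some event $\Omega$ and some $\sigma>0$,*

$$\mathbb E_\Omega\, e^{\lambda(Z_u-Z_v)}\le e^{\lambda^2\sigma^2|u-v|^2/2}\qquad(\lambda>0,\ u,v\in S).\tag{1}$$

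*Then, for every $t>0$,*

$$\mathbb P\Big(\Omega\cap\Big\{\sup_{u\in S}Z_u>\sigma\big(32\,w(S)+4Dt\big)\Big\}\Big)\le e^{-t^2}.$$

*Proof.* By scaling, assume $\sigma=1$. By exhausting a countable dense subset, assume $S$ is finite. For $s>0$ and $u,v\in S$, define

$$G_s(u)=\mathbb E_g\max_{x\in S}\Big\{\langle g,x-u\rangle-\frac s4|x-u|^2\Big\},$$

$$H_s(v)=\max_{u\in S}\big\{Z_u-Z_v-3s|u-v|^2-32\,G_s(u)\big\},$$

$$M=\sup_{s>0,\ v\in S}\mathbb E_\Omega\,e^{sH_s(v)}.$$

Taking $x=u$ shows that $G_s(u)\ge0$, and dropping the quadratic term shows that $G_s(u)\le w(S)$. Bounding the maximum of exponentials by their sum and using (1) gives $M\le\#S<\infty$. We claim that $M\le\sqrt M$.

Fix $s$ and $v$. For $x\in S$, put

$$A(x)=Z_x-Z_v-s|x-v|^2+H_{2s}(x).$$

By Cauchy–Schwarz and (1) with $\lambda=2s$,

$$\mathbb E_\Omega\,e^{sA(x)}\le\Big(\mathbb E_\Omega\,e^{2s(Z_x-Z_v)-2s^2|x-v|^2}\Big)^{1/2}\Big(\mathbb E_\Omega\,e^{2sH_{2s}(x)}\Big)^{1/2}\le\sqrt M.\tag{2}$$

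Now take any $u\in S$. Use $u$ as a competitor in the maximum defining $H_{2s}(x)$. Since $|x-v|^2\le2|x-u|^2+2|u-v|^2$, we get

$$A(x)\ge Z_u-Z_v-2s|u-v|^2-32\Big(G_{2s}(u)+\frac s4|x-u|^2\Big).\tag{3}$$

Let $\Pi(y)$ be the point of $S$ nearest to $y$, with ties broken in a fixed order. Completing the square shows that $\Pi(u+g/s)$ maximizes $\langle g,x-u\rangle-\frac s2|x-u|^2$ over $x\in S$. So it attains the maximum in $G_{2s}(u)$. Using it as a competitor in $G_s(u)$ gives

$$G_{2s}(u)+\frac s4\,\mathbb E_g|\Pi(u+g/s)-u|^2\le G_s(u).\tag{4}$$

Put $x=\Pi(u+g/s)$ in (3) and average over $g$. By (4),

$$\mathbb E_gA\big(\Pi(u+g/s)\big)\ge Z_u-Z_v-2s|u-v|^2-32\,G_s(u).\tag{5}$$

For a bounded measurable function $\phi$ and a vector $\mu$, a change of variables and Jensen's inequality give

$$\mathbb E_ge^{\phi(g)}=\mathbb E_ge^{\phi(g+\mu)-\langle g,\mu\rangle-|\mu|^2/2}\ge e^{\mathbb E_g\phi(g+\mu)-|\mu|^2/2}.\tag{6}$$

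For each realization of $Z$, apply (6) with $\phi(y)=sA(\Pi(v+y/s))$ and $\mu=s(u-v)$. By (5),

$$\mathbb E_g\,e^{sA(\Pi(v+g/s))}\ge\exp\Big(s\big[Z_u-Z_v-\tfrac52s|u-v|^2-32\,G_s(u)\big]\Big).$$

The left side does not depend on $u$, so it is at least $e^{sH_s(v)}$. Apply $\mathbb E_\Omega$, exchange the two expectations, and use (2). This gives $\mathbb E_\Omega e^{sH_s(v)}\le\sqrt M$. Hence $M\le\sqrt M$, and so $M\le1$.

Finally, take $s=t/D$. If $\max_uZ_u>32w(S)+4Dt$, then $sH_s(0)>s(4Dt-3sD^2)=t^2$. Markov's inequality and $M\le1$ finish the proof. ∎

*Credit.* The statement is Talagrand's comparison theorem [4] in tail form. Inequality (4) is a one-step version of the area identities of [7, 8], and is akin to van Handel's interpolation lemma [11]. Inequality (6) is the Gaussian case of the Donsker–Varadhan inequality. Such changes of measure underlie PAC-Bayesian chaining [12], and the quadratic cost of a translation is also the key hypothesis in [9]. The recursion $M\le\sqrt M$, which takes the place of the whole multiscale construction, appears to be new.

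## 3. Products

In this section, $\xi_1,\dots,\xi_n$ are i.i.d. random vectors with $\mathbb Ee^{\langle\xi_i,u\rangle}\le e^{|u|^2/2}$ for all $u$.

Call a random variable $a$ *dominated* if $|a|\le|\langle\xi_i,u\rangle|$ for some $i$ and some fixed $u$ with $|u|\le1$. In that case, with a scalar Gaussian $g$,

$$\mathbb Ee^{3a^2/8}\le\mathbb Ee^{\sqrt3\,g\langle\xi_i,u\rangle/2}\le\mathbb Ee^{3g^2/8}=2.$$

Let $a$ and $b$ be dominated, with arbitrary dependence between them. Since $b^2\le3e^{b^2/8}$, Hölder's inequality gives

$$\mathbb E\big[b^2e^{a^2/4}\big]\le3\big(\mathbb Ee^{3b^2/8}\big)^{1/3}\big(\mathbb Ee^{3a^2/8}\big)^{2/3}\le6.\tag{7}$$

Next, for all real $x$ and $y$,

$$e^{xy-y^2}\le1+xy+\tfrac12y^2e^{x^2/4}.$$

This is Taylor's formula in $y$. Indeed, the second derivative of the left side is $(4z-2)e^{-z}e^{x^2/4}$ with $z=(y-x/2)^2$, and $(4z-2)e^{-z}\le4e^{-3/2}<1$. Taking $x=a$ and $y=\lambda b$, and using (7), we obtain for **every** real $\lambda$

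$$\mathbb Ee^{\lambda ab-\lambda^2b^2}\le1+\lambda\,\mathbb E[ab]+3\lambda^2\le e^{\lambda\mathbb E[ab]+3\lambda^2}.\tag{8}$$

**Lemma 2.** *Let the pairs $(\xi_i,\omega_i)$ be i.i.d., with $\xi_i$ as above and $|\omega_i|\le1$. Let $\varphi,\chi:\mathbb R\to\mathbb R$ be 1-Lipschitz and vanish at $0$, and put*

$$F_i(u,v)=\omega_i\,\varphi(\langle\xi_i,u\rangle)\,\chi(\langle\xi_i,v\rangle).$$

*Let $0<r\le1$. Let $S$ be a subset of the unit ball with $0\in S$ and $w(S)\le r\sqrt n$. Then, with probability at least $1-2e^{-nr^2}$,*

$$\sup_{u,v\in S}\ \frac1n\sum_{i=1}^n\big(F_i(u,v)-\mathbb EF_i(u,v)\big)\le C_0r,$$

*where $C_0$ is an absolute constant.*

*Proof.* We apply Lemma 1 twice, each time with $D=\sqrt2$ and $t=r\sqrt n$.

*The good event.* Consider the process $\sum_iz_i\langle\xi_i,u\rangle$, indexed by $u\in S$ and $z$ in the unit ball of $\mathbb R^n$. We have

$$\sum_i|z_iu-z_i'u'|^2\le2|u-u'|^2+2|z-z'|^2 .$$

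By independence, the process therefore satisfies (1) on the whole probability space with $\sigma=\sqrt2$. Its index set has width at most $w(S)+\sqrt n\le2\sqrt n$. Since $\sqrt2\,(64+4\sqrt2)<100$, Lemma 1 shows that the event

$$\Omega=\Big\{\sum_i\langle\xi_i,u\rangle^2\le10^4n\ \text{ for all }u\in S\Big\}$$

has probability at least $1-e^{-nr^2}$.

*Increments on the good event.* Let $Z_{u,v}=\sum_i(F_i(u,v)-\mathbb EF_i(u,v))$. For $u\ne u'$, write $F_i(u,v)-F_i(u',v)=|u-u'|\,a_ib_i$, where

$$a_i=\omega_i\,\frac{\varphi(\langle\xi_i,u\rangle)-\varphi(\langle\xi_i,u'\rangle)}{|u-u'|},\qquad b_i=\chi(\langle\xi_i,v\rangle).$$

Both $a_i$ and $b_i$ are dominated, and $\sum_ib_i^2\le10^4n$ on $\Omega$. Put $\kappa=10^4+3$. By independence across $i$ and (8),

$$\mathbb E_\Omega\,e^{\lambda\sum_i(a_ib_i-\mathbb E[a_ib_i])}\le e^{10^4n\lambda^2}\prod_i\mathbb Ee^{\lambda(a_ib_i-\mathbb E[a_ib_i])-\lambda^2b_i^2}\le e^{\kappa n\lambda^2}.$$

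Replacing $\lambda$ by $\lambda|u-u'|$ gives $\mathbb E_\Omega e^{\lambda(Z_{u,v}-Z_{u',v})}\le e^{\kappa n\lambda^2|u-u'|^2}$. By symmetry, the same bound holds for a change in the second argument. Cauchy–Schwarz combines the two:

$$\mathbb E_\Omega\,e^{\lambda(Z_{u,v}-Z_{u',v'})}\le e^{2\kappa n\lambda^2(|u-u'|^2+|v-v'|^2)}.$$

This is (1) on $S\times S$ with $\sigma=2\sqrt{\kappa n}$. Also $w(S\times S)=2w(S)\le2r\sqrt n$. By Lemma 1,

$$\mathbb P\big(\Omega\cap\{\sup Z>140\sqrt\kappa\,nr\}\big)\le e^{-nr^2}.$$

Adding $\mathbb P(\Omega^c)$ proves the lemma with $C_0=140\sqrt\kappa$. ∎

*Credit.* Bounds of this kind are due to Mendelson [2]. The bound on $\mathbb P(\Omega^c)$ is the usual argument for the subgaussian Chevet inequality [13]. Schechtman [14] and Liaw, Mehrabian, Plan and Vershynin [15] treated norms of random linear images by first proving subgaussian increments. The compensating term $-\lambda^2b^2$ in (8) is in the spirit of self-normalized inequalities [16].

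## 4. Proof of the Theorem

Define the error made in linearizing the gradient:

$$R(\delta)=K\delta+\nabla f(\beta^*)-\nabla f(\beta^*+\delta).$$

**Step 1: optimality.** Let $d=\hat\beta-\eta$. Move from $\hat\beta$ towards $\eta$, bound $h$ along the segment by convexity, and let the step size tend to zero. Do the same from $\eta$ towards $\hat\beta$. Minimality gives

$$0\le-\langle\nabla f(\hat\beta),d\rangle+h(\eta)-h(\hat\beta),\qquad 0\le\langle\nabla q(\eta),d\rangle+h(\hat\beta)-h(\eta).$$

Add these inequalities and use $\nabla q(\eta)=\nabla f(\beta^*)+K(\hat\beta-\beta^*)-Kd$. The result is

$$\|d\|_K^2\le\langle R(\hat\beta-\beta^*),d\rangle.\tag{9}$$

**Step 2: two applications of Lemma 2.** Set

$$\xi_i=\frac{\Sigma^{-1/2}X_i}{L},\qquad k_i=\ell''(Y_i,X_i^\top\beta^*),\qquad S=\{0\}\cup\Big\{\pm\frac{\Sigma^{1/2}u}{\|u\|_\Sigma}:u\in T\setminus\{0\}\Big\}.$$

By (A2), the $\xi_i$ satisfy the hypothesis of Section 3. Also $w(S)=\gamma\le r\sqrt n$. For $u,v\in S$, abbreviate $a_i=\langle\xi_i,u\rangle$ and $b_i=\langle\xi_i,v\rangle$. The function

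$$\psi(x)=\tfrac12\min\{rx^2,|x|\}$$

is 1-Lipschitz. Since $|b_1|\le e^{b_1^2/4}$, inequality (7) gives

$$\mathbb E\big[\psi(a_1)|b_1|\big]\le\frac r2\,\mathbb E\big[a_1^2e^{b_1^2/4}\big]\le3r.$$

Apply Lemma 2 first to $F_i=-(k_i/B_2)a_ib_i$ and then to $F_i=\psi(a_i)|b_i|$. (Here $B_2>0$ because $K\ne0$.) With probability at least $1-4e^{-nr^2}$, for all $u,v\in S$,

$$\mathbb E[k_1a_1b_1]-\frac1n\sum_ik_ia_ib_i\le C_0B_2r,\qquad\frac1n\sum_i\psi(a_i)|b_i|\le(C_0+3)r.\tag{10}$$

The rest of the proof is deterministic and takes place on this event.

**Step 3: a uniform bound on $R$.** Take nonzero $\delta,\theta\in T\cup(-T)$. Put $\rho=L\|\delta\|_\Sigma$ and $\tau=L\|\theta\|_\Sigma$. Choose $u=\Sigma^{1/2}\delta/\|\delta\|_\Sigma$ and $v=\Sigma^{1/2}\theta/\|\theta\|_\Sigma$, so that $X_i^\top\delta=\rho a_i$ and $X_i^\top\theta=\tau b_i$. Define $\Delta_i$ by

$$\ell'(Y_i,X_i^\top\beta^*+\rho a_i)-\ell'(Y_i,X_i^\top\beta^*)=\rho\,(k_ia_i+\Delta_i).$$

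By (A1), $|\ell''(Y_i,X_i^\top\beta^*+x)-k_i|\le\min\{B|x|,2B_2\}$. Integrating from $0$ to $\rho a_i$ gives

$$|\Delta_i|\le\min\Big\{\frac{B\rho a_i^2}{2},\,2B_2|a_i|\Big\}\le\Big(\frac{B\rho}{r}+4B_2\Big)\psi(a_i).$$

Therefore, by (10),

$$\begin{aligned}\frac{\langle R(\delta),\theta\rangle}{\rho\tau}&=\mathbb E[k_1a_1b_1]-\frac1n\sum_ik_ia_ib_i-\frac1n\sum_i\Delta_ib_i\\&\le C_0B_2r+(C_0+3)(B\rho+4B_2r)\ \le\ C\,(B_2r+B\rho),\end{aligned}$$

where $C=5C_0+12$. Since $\|\cdot\|_\Sigma\le B_3^{1/2}\|\cdot\|_K$, this yields

$$\langle R(\delta),\theta\rangle\le C\big(B_2B_3L^2r+BB_3^{3/2}L^3\|\delta\|_K\big)\|\delta\|_K\|\theta\|_K.\tag{11}$$

The same bound holds trivially when $\delta=0$ or $\theta=0$.

**Step 4: conclusion.** Take $\delta=\hat\beta-\beta^*$.

In case 1, write $d=(\hat\beta-\beta^*)+(\beta^*-\eta)$ and apply (11) with $\theta$ equal to each summand. Then (9) gives $\|d\|_K^2\le\varepsilon\|\delta\|_K\mathcal E\le\varepsilon\mathcal E^2$.

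In case 2, apply (11) with $\theta=d$. Then (9) gives $\|d\|_K^2\le\varepsilon\|\delta\|_K\|d\|_K$. ∎

## 5. Recovering the original statement

Take $r=r_n$. The failure probability is at most $\min\{1,4e^{-nr_n^2}\}\le2e^{-nr_n^2/2}$. Since $\|\hat\beta-\beta^*\|_K\le\mathcal E$, the two cases of the Theorem give, respectively,

$$\|\hat\beta-\eta\|_K\lesssim L(B_2B_3)^{1/2}r_n^{1/2}\mathcal E+B^{1/2}B_3^{3/4}L^{3/2}\mathcal E^{3/2},\tag{12}$$

$$\|\hat\beta-\eta\|_K\lesssim B_2B_3L^2r_n\mathcal E+BB_3^{3/2}L^3\mathcal E^2.\tag{13}$$

Inequality (13) implies (BK2). Next, $\Sigma\preceq B_3K\preceq B_2B_3\Sigma$ shows that $B_2B_3\ge1$. So (12) implies (BK1) with the exponent $3/4$ for every $B_3$, and implies (BK1) exactly as printed whenever $B_3\ge1$.

**The misprint.** As printed, (BK1) cannot hold for arbitrarily small $B_3$, because it is not invariant under rescaling the objective. Here is an explicit example.

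Let $n=p^2$, $T=\mathbb R^p$ and $\beta^*=0$, and let $X_i$ be uniform on $\{\pm1\}^p$. For $c>0$, let $\ell(y,u)=c(u^2-\cos u)$. Let $h(te_1)=-2\pi ct$ on the first coordinate axis, and $h=+\infty$ elsewhere. Then

$$\Sigma=I,\quad L=1,\quad K=3cI,\quad B=c,\quad B_2=3c,\quad B_3=\frac1{3c},\quad r_n\asymp p^{-1/2}.$$

For every sample, $f(te_1)=c(t^2-\cos t)$ and $q(te_1)=3ct^2/2$. Hence $\hat\beta=\pi e_1$ and $\eta=\frac{2\pi}3e_1$, so that $\|\hat\beta-\eta\|_K=\mathcal E/5$. The right side of (BK1) is $O(p^{-1/4}+c^{-3/4})\,\mathcal E$, and the asserted probability tends to $1$ as $p\to\infty$. So (BK1) fails for large $p$ and $c$. The exponent $3/4$ in (12) is the scale-invariant one.
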